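# A short proof of asymptotic stability for the 3D Peskin problem with Lipschitz data

Claude

*Autonomous unpublished manuscript*

**Abstract.** García-Juárez, Haziot, Kuo, Mori and Zhou proved that a Hookean membrane in Stokes flow, initially close to the unit sphere in the Lipschitz norm, exists for all time and converges exponentially to a conformally parametrized sphere. We give a short proof of their theorem, including the endpoint rate. Adding a constant pressure to the elastic force factors the equation. This reduces the nonlinear analysis to one classical kernel estimate, and the spectrum to a three-row table. Convergence follows by iterating the time-one map modulo the symmetries.

## 1. Introduction

Let $\mathbb S\subset\mathbb R^3$ be the unit sphere and $\Delta$ its Laplacian. The Peskin problem for $X(t):\mathbb S\to\mathbb R^3$ is

$$\partial_tX(x)=\int_{\mathbb S}G\big(X(x)-X(y)\big)\Delta X(y)\,dy,\qquad G(z)=\frac1{8\pi}\Big(\frac I{|z|}+\frac{z\otimes z}{|z|^3}\Big).\tag{1}$$

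**Notation.** Throughout, $\alpha=1/8$ and $a=8/35$. We write $\|\cdot\|$ for the supremum norm and $\|f\|_{\rm Lip}=\|f\|+\|\nabla f\|$. The norms of $C^\alpha$ and $C^{1,\alpha}$ are $\|\cdot\|_\alpha$ and $\|\cdot\|_{1+\alpha}$. Implicit constants are absolute.

Let $\mathcal H_\ell$ be the space of spherical harmonics of degree $\ell$, and let $D$ be the operator equal to $\ell$ on $\mathcal H_\ell$. Fix a smooth even cutoff $\chi$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_{\le j}=\chi(2^{-j}D)$, $P_0=P_{\le0}$, and $P_j=P_{\le j}-P_{\le j-1}$ for $j\ge1$. As in [1], $Z_T$ is the space of $f\in C([0,T];L^\infty)$ with finite norm

$$\|f\|_{Z_T}=\sup_{0\le t\le T}\Big(\|f(t)\|_{\rm Lip}+\sup_{j\ge0}2^j(1+2^jt)^\alpha\|P_jf(t)\|\Big).$$

For $\Lambda\in SO^+(3,1)$, the Möbius map $\phi_\Lambda:\mathbb S\to\mathbb S$ is defined by requiring $(1,\phi_\Lambda(x))$ to be proportional to $\Lambda(1,x)$.

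**Meaning of the equation.** The components $V_i$ of $V=x\times\nabla$ are divergence-free vector fields on $\mathbb S$. They preserve each $\mathcal H_\ell$, and $\Delta=\sum V_i^2$ and $|Vf|=|\nabla f|$. For a $C^1$ embedding $X$, put $K_X(x,y)=G(X(x)-X(y))$. For $g\in L^\infty$ and $f\in C^{1,\alpha}$, define

$$S_Xg(x)=\int K_X(x,y)g(y)\,dy,\qquad S_X\Delta f(x)=-\sum_i\int V_i^yK_X(x,y)\big(V_if(y)-V_if(x)\big)\,dy.\tag{2}$$

For smooth $f$ the two definitions agree, by integration by parts. Equation (1) reads $\partial_tX=S_X\Delta X$.

A *solution* is a continuous curve in $L^\infty$ which, for $t>0$, consists of embeddings, is locally bounded in $C^{1,\alpha}$, and satisfies this equation. By interpolation it is continuous in $C^1$ for $t>0$. The last integrand in (2) is $O(|x-y|^{\alpha-2})$, so $S_X\Delta X$ is then continuous in $t$.

**Theorem.** *There are $\varepsilon_0,\eta>0$ such that the following holds whenever $\|Y_0\|_{\rm Lip}\le\varepsilon\le\varepsilon_0$.*

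*(i) Equation (1) has a solution $X=\mathrm{id}+Y$ on $[0,1]$ with $Y(0)=Y_0$ and $\|Y\|_{Z_1}\lesssim\varepsilon$. It is the only solution with this datum and $\|Y\|_{Z_1}\le\eta$.*

*(ii) It extends uniquely to a global solution $X\in C((0,\infty);C^1)$. There is $(r_\infty,b_\infty,\Lambda_\infty)\in(0,\infty)\times\mathbb R^3\times SO^+(3,1)$, within $O(\varepsilon)$ of $(1,0,I)$, such that*

$$\|X(t)-b_\infty-r_\infty\phi_{\Lambda_\infty}\|_{1+\alpha}\lesssim\varepsilon\, e^{-at/r_\infty},\qquad t\ge1.$$

*The enclosed volume is conserved and equals $\frac{4\pi}3r_\infty^3$.*

### Previous results

The analysis of the two-dimensional problem began with Lin–Tong [4] and Mori–Rodenberg–Spirn [5]. In three dimensions, García-Juárez, Kuo, Mori and Strain [2] proved local well-posedness and smoothing in subcritical Hölder spaces. Chen, Hu and Nguyen [3] developed a critical well-posedness theory in time-weighted Hölder norms.

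The theorem above, with convergence in $C^1$, is Theorem 1.1 of García-Juárez, Haziot, Kuo, Mori and Zhou [1]. Theirs is the only proof I know of. From it I keep the contraction in $Z_T$ and the use of vector spherical harmonics. No result of [1]–[5] is used.

### What is new

The contribution is the proof, which differs from [1] in four ways.

1. **Nonlinearity.** An exact factorization leaves a remainder with two terms. This replaces the infinite multilinear expansion and its frequency analysis.
2. **Spectrum.** The linearization becomes the product of a differential operator and the single layer potential. Each is diagonalized in a few lines.
3. **Semigroup.** The spectral projections are polynomials in one first-order operator, and the multiplier bound follows from positivity. This replaces the oscillatory integrals and the radial–poloidal–toroidal estimates.
4. **Long time.** A scalar recursion replaces the modulation equations, the implicit function theorem and the second set of nonlinear estimates. It gives the endpoint rate directly in $C^{1,\alpha}$. The argument written in [1] gives every smaller rate in that norm and treats the endpoint in $L^2$.

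Several ingredients are known, and are reproved here. The equation $\Delta X+2\nu(X)=0$ behind the factorization is the $H$-system for surfaces of constant mean curvature. The operator $J$ below and its eigenspaces appear in Luckhaus–Zemas [6]. For the spectrum of the single layer, see [7]. Positivity of Cesàro means on the sphere goes back to Fejér and Kogbetliantz. The iteration is a discrete form of the principle of linearized stability for manifolds of equilibria; compare [8].

The proof uses only calculus, Bernstein's inequality and basic facts about spherical harmonics [9, Ch. IV]. An appendix, on which the main text does not depend, extends uniqueness to competitors that are merely $C^1$.

## 2. Multipliers and Hölder norms

**Lemma 1.** *If $m\in C^4[0,\infty)$ vanishes on $[\ell_0,\infty)$, where $\ell_0\ge1$, then $\|m(D)f\|\lesssim\ell_0^4\,\|m^{(4)}\|\,\|f\|$.*

*Proof.* Let $z_\ell(x,y)$ be the kernel of the projection onto $\mathcal H_\ell$, and write $x\cdot y=\cos\theta$. The Poisson kernel is

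$$\sum_\ell r^\ell z_\ell=\frac{1-r^2}{4\pi(1-2r\cos\theta+r^2)^{3/2}}.$$

So the Cesàro kernels $c_n=\sum_{\ell\le n}\binom{n-\ell+3}3z_\ell$ satisfy

$$\sum_nc_nr^n=(1-r)^{-4}\sum_\ell r^\ell z_\ell=\frac{1+r}{4\pi}\exp\Big(3\sum_{n\ge1}\frac{1+\cos n\theta}n\,r^n\Big).$$

Hence $c_n\ge0$, and $\int|c_n|\,dy=\int c_n\,dy=\binom{n+3}3$. Summation by parts gives $\sum_\ell m(\ell)z_\ell=\sum_{n<\ell_0}\delta^4m(n)\,c_n$, where $\delta^4$ is the fourth forward difference. Finally, $|\delta^4m|\le\|m^{(4)}\|$. ∎

In particular, $P_{\le j}$ and $P_j$ are uniformly bounded on $L^\infty$. For $j\ge1$, let $E_j$ be the sum of the $\mathcal H_\ell$ with $2^{j-1}\le\ell\le2^{j+1}$, with the supremum norm. We use the same notation for vector fields. Two facts hold on $E_j$.

- **(M)** If $|m^{(n)}|\le M2^{-jn}$ on $[2^{j-2},2^{j+2}]$ for $0\le n\le4$, then $m(D)$ has norm $\lesssim M$. This is Lemma 1 applied to $m$ times a cutoff.
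- **(B)** Each $V_i$ has norm $\lesssim2^j$. This is Bernstein's inequality for trigonometric polynomials, applied on great circles.

Since $P_jf=\sum_i\Delta^{-1}V_iP_jV_if$, these facts give $2^j\|P_jf\|\approx\|P_jVf\|$ for $j\ge1$. Consequently

$$\sup_j2^j\|P_jf\|\lesssim\|f\|_{\rm Lip},\qquad \sup_j2^{js}\|P_jf\|\approx\|f\|_s\quad(s=\alpha,\ 1+\alpha).\tag{3}$$

Indeed, the first bound is immediate, and the case $s=1+\alpha$ follows from the case $s=\alpha$ applied to $Vf$. If $\|f\|_\alpha\le1$, mollification at scale $2^{-j}$ gives $f=g+h$ with $\|g\|_{\rm Lip}\lesssim2^{j(1-\alpha)}$ and $\|h\|\lesssim2^{-j\alpha}$. Thus $\|P_jf\|\lesssim2^{-j\alpha}$. Conversely, this bound and (B) give

$$|f(x)-f(y)|\lesssim\sum_j2^{-j\alpha}\min(1,2^j|x-y|)\lesssim|x-y|^\alpha.$$

By (3), uniformly in $T$,

$$\|f\|_{Z_T}\approx\sup_{0<t\le T}\big(\|f(t)\|_{\rm Lip}+t^\alpha\|f(t)\|_{1+\alpha}\big).\tag{4}$$

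Also, for $f\in C^{1,\alpha}$ the polynomials $P_{\le n}f$ are bounded in $C^{1,\alpha}$ and converge to $f$ in $C^1$. By dominated convergence, $S_X\Delta P_{\le n}f\to S_X\Delta f$ pointwise and boundedly. So the identities for $S_X\Delta f$ used below need only be checked on polynomials $f$.

## 3. Factoring the equation

**Lemma 2.** *Let $X=\mathrm{id}+Y$ and $X'=\mathrm{id}+Y'$, where $Y,Y'\in C^1$ have Lipschitz norm at most $1/4$. Then*

$$\|S_X(\Delta f+g)\|_\alpha\lesssim\|f\|_{1+\alpha}+\|g\|.$$

*The same holds for $S_X-S_{X'}$, with an extra factor $\|Y-Y'\|_{\rm Lip}$ on the right.*

*Proof.* Let $d=d(x,y)$ be the geodesic distance. The vector $X(x)-X(y)$ has length $\approx d$ and bounded first derivatives. Its mixed derivative in $x$ and $y$ vanishes. Since $G$ is homogeneous of degree $-1$, the kernel $K=K_X$ satisfies

$$|\nabla_x^p\nabla_y^qK|\lesssim d^{-1-p-q},\qquad p,q\in\{0,1\}.\tag{5}$$

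Put $W=Y-Y'$ and $X_\theta=X'+\theta W$. The kernel

$$K_X-K_{X'}=\int_0^1\big(W(x)-W(y)\big)\cdot\nabla G\big(X_\theta(x)-X_\theta(y)\big)\,d\theta$$

satisfies (5) with an extra factor $\|W\|_{\rm Lip}$, for the same reason. So it suffices to deduce the estimate from (5), which is the classical Schauder argument.

Assume $\|f\|_{1+\alpha}+\|g\|\le1$. Both integrals in (2) are clearly bounded. Let $\delta=d(x,x')\le1$, and let $B$ be the disc of radius $2\delta$ about $x$. The disc contributes $O(\delta^\alpha)$ to each integral, both at $x$ and at $x'$.

Off $B$, the increment of the first integral is $\lesssim\delta\int_{B^c}d^{-2}\,dy\lesssim\delta^\alpha$. For the second, put $\kappa=V_i^yK$ and $h=V_if$. Up to sign, the increment is

$$\int_{B^c}\big(\kappa(x,y)-\kappa(x',y)\big)\big(h(y)-h(x')\big)\,dy+\Big(\int_{B^c}\kappa(x,y)\,dy\Big)\big(h(x')-h(x)\big).$$

The first term is $\lesssim\delta\int_{B^c}d^{\alpha-3}\,dy\lesssim\delta^\alpha$. So is the second, because the divergence theorem gives $|\int_{B^c}\kappa\,dy|\le\int_{\partial B}|K|\lesssim1$. ∎

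Let $\nu(X)=\partial_{e_1}X\times\partial_{e_2}X$, where $e_1,e_2$ is any positively oriented orthonormal tangent frame. Then $\nu(X)\,dy$ is the vector area element of $X(\mathbb S)$. A constant pressure moves no fluid: for every $C^1$ embedding,

$$S_X\nu(X)=0.\tag{6}$$

Indeed, the rows of $G$ are divergence free away from $0$. Apply the divergence theorem to the enclosed region minus a ball of radius $\delta$ about $X(x)$. The small sphere contributes $O(\delta)$.

The map $\nu$ is quadratic. For any extension of $X$ off the sphere, $\nu(X)$ is the cofactor matrix of its Jacobian applied to $x$. The linear part of $\operatorname{cof}(I+M)$ is $(\operatorname{tr}M)I-M^\top$. Therefore

$$\nu(\mathrm{id}+Y)=x+JY+\nu(Y),\qquad JY=(\operatorname{div}Y)\,x-\nabla(x\cdot Y)+Y.\tag{7}$$

Equivalently, $(JY)_i=\sum_j(x_i\partial_j-x_j\partial_i)Y_j$. So $J$ is an antisymmetric matrix with entries $0,\pm V_i$. It is symmetric on $L^2$ and preserves each $\mathcal H_\ell^3$.

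Put $S=S_{\rm id}$ and $L=\Delta+2J$. Since $\Delta\,\mathrm{id}=-2x$, identities (6) and (7) give

$$S_X\Delta X=S_X\big(\Delta X+2\nu(X)\big)=S_X\big(LY+2\nu(Y)\big).$$

Thus (1) is exactly

$$\boxed{\ \partial_tY=AY+R(Y),\qquad A=SL,\qquad R(Y)=(S_X-S)LY+2S_X\nu(Y).\ }\tag{8}$$

We have $R(0)=0$ and

$$R(Y)-R(Y')=(S_X-S_{X'})\big(LY+2\nu(Y)\big)+(S_{X'}-S)L(Y-Y')+2S_{X'}\big(\nu(Y)-\nu(Y')\big).$$

For $Y,Y'\in C^{1,\alpha}$ of Lipschitz norm at most $1/4$, Lemma 2 therefore gives

$$\|R(Y)-R(Y')\|_\alpha\lesssim\|Y-Y'\|_{\rm Lip}\|Y\|_{1+\alpha}+\|Y'\|_{\rm Lip}\|Y-Y'\|_{1+\alpha}.\tag{9}$$

This is the only estimate of the nonlinearity that we need.

## 4. The linear problem

### The spectrum

Let $h$ be a homogeneous harmonic polynomial of degree $k$, with $k\ge0$ in the first row below and $k\ge1$ in the other two. Each field $f$ in the table has harmonic components, homogeneous of degree $\ell$. On $\mathbb S$ it is an eigenfunction of $J$ and $S$, with the eigenvalues shown.

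| $f$ | $\ell$ | $x\cdot f$ | $\operatorname{div}f$ | $J$ | $S$ |
|---|---|---|---|---|---|
| $(2k+1)hx-\lvert x\rvert^2\nabla h$ | $k+1$ | $(k+1)\lvert x\rvert^2h$ | $(k+1)(2k+3)h$ | $\ell+1$ | $\frac k{(2k+1)(2k+3)}$ |
| $\nabla h$ | $k-1$ | $kh$ | $0$ | $-\ell$ | $\frac{k+1}{(2k-1)(2k+1)}$ |
| $x\times\nabla h$ | $k$ | $0$ | $0$ | $1$ | $\frac1{2k+1}$ |

The columns $x\cdot f$ and $\operatorname{div}f$ follow from Euler's identity. The column $J$ then follows from (7).

For the last column, let $Ng(x)=\frac1{4\pi}\int_{\mathbb S}\frac{g(y)}{|x-y|}\,dy$ for $|x|<1$. The Legendre expansion of $|x-y|^{-1}$ gives $Ng=g/(2n+1)$ when $g$ is a homogeneous harmonic polynomial of degree $n$. Since $4\pi G(z)v=\frac v{|z|}-\frac12\nabla_z\frac{z\cdot v}{|z|}$, the field $Sf$ is the boundary value of

$$Nf-\tfrac12\nabla\psi,\qquad\psi=x\cdot Nf-N(y\cdot f).$$

This is the Papkovich–Neuber representation. In the three rows, $\psi$ equals

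$$(k+1)h\Big(\frac{|x|^2}{2k+3}-\frac1{2k+1}\Big),\qquad\frac{2kh}{(2k-1)(2k+1)},\qquad0.$$

On $\mathbb S$, the field $\frac12\nabla\psi$ is therefore $\frac{k+1}{(2k+1)(2k+3)}f$, $\frac k{(2k-1)(2k+1)}f$ and $0$, respectively. Subtracting from $Nf=f/(2\ell+1)$ gives the last column.

In each row the map $h\mapsto f$ is injective. For fixed $\ell\ge1$, the rows thus give subspaces of $\mathcal H_\ell^3$ of dimensions $2\ell-1$, $2\ell+3$ and $2\ell+1$. They have distinct $J$-eigenvalues, so they are orthogonal and span $\mathcal H_\ell^3$. The second row also spans $\mathcal H_0^3$. Hence the table contains an orthogonal basis of $L^2(\mathbb S;\mathbb R^3)$.

In all three rows, $L=-\ell(\ell+1)+2J$ equals $-(k-1)(k+2)$. So the eigenvalues of $-A$ are $(k-1)(k+2)$ times the last column. They vanish exactly for $k\le1$, which gives

$$\ker A=\{\,b+\rho x+\omega\times x+v-(v\cdot x)x\ :\ \rho\in\mathbb R,\ \ b,\omega,v\in\mathbb R^3\,\}.\tag{10}$$

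For $k\ge2$ the smallest of the three is $\frac{k-1}{2k+1}\cdot\frac k{2k+3}\cdot(k+2)$, which increases with $k$. So the least positive eigenvalue of $-A$ is $a=8/35$. Let $\Pi$ be the orthogonal projection onto $\ker A$.

### The semigroup

**Lemma 3.** *Let $T\le1$ and $U(t)=e^{tA}f+\int_0^te^{(t-s)A}F(s)\,ds$, defined on each $\mathcal H_\ell^3$ separately. With suprema over $(0,T]$,*

$$\|U\|_{Z_T}\lesssim\|f\|_{\rm Lip}+\sup_ss^\alpha\|F(s)\|_\alpha,\tag{11}$$

$$\sup_t\|U(t)\|_{1+\alpha}\lesssim\|f\|_{1+\alpha}+\sup_s\|F(s)\|_\alpha.\tag{12}$$

*Moreover,*

$$\|e^{tA}(1-\Pi)f\|_{\rm Lip}\lesssim e^{-at}\|f\|_{\rm Lip},\qquad t\ge1.\tag{13}$$

*Proof.* Let $\mu_\sigma(\ell)$ and $\lambda_\sigma(\ell)$ be the eigenvalues of $J$ and $-A$ in row $\sigma$. On $E_j$, the projection onto that row is

$$\pi_\sigma=\prod_{\sigma'\ne\sigma}\frac{J-\mu_{\sigma'}(D)}{\mu_\sigma(D)-\mu_{\sigma'}(D)}.$$

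The denominators are $\pm D$, $\pm(D+1)$ or $\pm(2D+1)$. By (M) and (B), $\pi_\sigma$ is bounded on $E_j$ uniformly in $j$.

Each $\lambda_\sigma$ is a rational function, and $\lambda_\sigma(\ell)/\ell$ tends to $1/4$ or $1/2$. So there are $c>0$ and $j_0$ such that, for $j\ge j_0$, $n\le4$ and $t\ge0$,

$$\lambda_\sigma\ge2c\,2^j,\qquad|\lambda_\sigma^{(n)}|\lesssim2^{j-jn},\qquad|(e^{-t\lambda_\sigma})^{(n)}|\lesssim2^{-jn}e^{-c2^jt}\qquad\text{on }[2^{j-2},2^{j+2}].$$

Apply (M) to $e^{tA}=\sum_\sigma e^{-t\lambda_\sigma(D)}\pi_\sigma$ and $A=-\sum_\sigma\lambda_\sigma(D)\pi_\sigma$. This gives

$$\|e^{tA}P_jf\|\lesssim e^{-c2^jt}\|P_jf\|,\qquad\|AP_jf\|\lesssim2^j\|P_jf\|.\tag{14}$$

For $t\le1$ these bounds also hold when $j<j_0$, because those blocks are finite-dimensional.

Estimate (12) follows from (3), (14) and $\int_0^te^{-c2^j(t-s)}ds\lesssim2^{-j}$.

For (13), increase $j_0$ so that $j_0\ge3$ and $c2^{j_0}\ge a$. The blocks $j\ge j_0$ contribute $\lesssim\sum_{j\ge j_0}e^{-c2^jt}\|f\|_{\rm Lip}\lesssim e^{-at}\|f\|_{\rm Lip}$. The rest lies in the span of finitely many eigenfunctions, all with eigenvalues at most $-a$.

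For (11), normalize the right side to $1$ and put $\tau=2^jt$. By (3) and (14), the integral term $w$ satisfies

$$2^j\|P_jw(t)\|\lesssim\int_0^\tau e^{-c(\tau-s)}s^{-\alpha}\,ds\lesssim\min(\tau^{1-\alpha},\tau^{-\alpha}).$$

This bounds the dyadic part of the norm. Its sum over $j$ is $O(1)$, so it also bounds $\|w(t)\|_{\rm Lip}$. For the free term, (14) and $e^{tA}-1=\int_0^te^{sA}A\,ds$ give

$$2^j\|e^{tA}P_jf\|\lesssim e^{-c\tau},\qquad2^j\|(e^{tA}-1)P_jf\|\lesssim\tau.$$

The first inequality bounds the dyadic part. For the Lipschitz norm, choose $n\ge0$ with $1\le2^nt<2$ and write

$$e^{tA}f=P_{\le n}f+\sum_{j\le n}(e^{tA}-1)P_jf+\sum_{j>n}e^{tA}P_jf.$$

Both sums have Lipschitz norm $O(1)$ by (B). So does $P_{\le n}f$, because $P_{\le n}$ commutes with $V$. Finally, each $P_jU$ is continuous in time and is $O(2^{-j})$, so $U\in C([0,T];L^\infty)$. ∎

## 5. Proof of part (i)

Part (i) is contained in the following statement.

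**Proposition 4.** *There is $\eta>0$ such that, if $\|f\|_{\rm Lip}$ is small enough, then for every $T\le1$ there is exactly one solution $\mathrm{id}+Y$ on $[0,T]$ with $Y(0)=f$ and $\|Y\|_{Z_T}\le\eta$. For $T=1$ it satisfies*

$$\|Y\|_{Z_1}\lesssim\|f\|_{\rm Lip},\qquad\|Y(1)-e^Af\|_{1+\alpha}\lesssim\|f\|_{\rm Lip}^2.\tag{15}$$

*If also $f\in C^{1,\alpha}$, then $\sup_{t\le1}\|Y(t)\|_{1+\alpha}\lesssim\|f\|_{1+\alpha}$.*

*Proof.* Take $\eta\le1/4$. Projecting (8) onto each $\mathcal H_\ell^3$ shows that the solutions in the $\eta$-ball of $Z_T$ are exactly the fixed points of

$$\Phi(Y)(t)=e^{tA}f+\int_0^te^{(t-s)A}R(Y(s))\,ds.$$

By (4), (9) and (11),

$$\|\Phi(0)\|_{Z_T}\lesssim\|f\|_{\rm Lip},\qquad\|\Phi(Y)-\Phi(Y')\|_{Z_T}\lesssim\big(\|Y\|_{Z_T}+\|Y'\|_{Z_T}\big)\|Y-Y'\|_{Z_T}.$$

Choose $\eta$ small, and then $\|f\|_{\rm Lip}$ small. Then $\Phi$ maps the ball to itself and contracts by a factor $1/2$. Its fixed point satisfies $\|Y\|_{Z_T}\le2\|\Phi(0)\|_{Z_T}$ and $\|Y-\Phi(0)\|_{Z_T}\lesssim\|Y\|_{Z_T}^2$. This gives (15).

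Finally, let $M_n=\sup_t\|\Phi^n(0)(t)\|_{1+\alpha}$. By (9) and (12), $M_{n+1}\le C\|f\|_{1+\alpha}+C\eta M_n$. If $C\eta\le1/2$, then $M_n\le2C\|f\|_{1+\alpha}$, and this bound passes to the limit. ∎

## 6. Proof of part (ii)

The kernel $G$ is homogeneous of degree $-1$, and the measure $\Delta f\,dy$ is conformally invariant in two dimensions. Hence, if $X$ is a solution, so is

$$b+rX(t/r)\circ\phi_\Lambda\qquad(r>0,\ b\in\mathbb R^3,\ \Lambda\in SO^+(3,1)).\tag{16}$$

We use this symmetry to remove the neutral modes after each unit of time. Put $Q=e^A(1-\Pi)=e^A-\Pi$.

**Lemma 5.** *Let $\delta=\|f\|_{\rm Lip}$ be small, and let $Y$ be given by Proposition 4. Then*

$$\mathrm{id}+Y(1)=b+r(\mathrm{id}+f^+)\circ\phi_\Lambda,$$

*where*

$$|r-1|+|b|+|\Lambda-I|+\|f^+\|_{1+\alpha}\lesssim\delta,\qquad\|f^+-Qf\|_{\rm Lip}\lesssim\delta^{1+\alpha}.$$

*Proof.* Write $\Pi f$ as in (10). The parameters $\rho,b,\omega,v$ are $O(\delta)$. Set

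$$r=1+\rho,\qquad\Lambda=\exp\begin{pmatrix}0&v^\top\\ v&\omega\times{}\end{pmatrix}.$$

To first order, $\Lambda(1,x)=(1+v\cdot x,\ x+v+\omega\times x)$. Taylor's formula therefore gives $b+r\phi_\Lambda=\mathrm{id}+\Pi f+O(\delta^2)$ in $C^2$. By (15), the function $W=\mathrm{id}+Y(1)-b-r\phi_\Lambda$ satisfies

$$\|W\|_{1+\alpha}\lesssim\delta,\qquad\|W-Qf\|_{1+\alpha}\lesssim\delta^2.$$

Put $f^+=r^{-1}W\circ\phi_\Lambda^{-1}$. Since $\phi_\Lambda^{-1}=\mathrm{id}+O(\delta)$ in $C^2$, we have $\|f^+\|_{1+\alpha}\lesssim\delta$ and $\|f^+-W\|_{\rm Lip}\lesssim\delta^\alpha\|W\|_{1+\alpha}$. ∎

**Iteration.** By (13), the norm $|f|_*=\sup_{n\ge0}e^{an}\|Q^nf\|_{\rm Lip}$ is equivalent to $\|f\|_{\rm Lip}$. It satisfies $|Qf|_*\le e^{-a}|f|_*$. Let $f_0=Y_0$, $f_{n+1}=f_n^+$ and $\delta_n=|f_n|_*$. Lemma 5 gives

$$\delta_{n+1}\le e^{-a}\delta_n(1+C\delta_n^\alpha).$$

For small $\varepsilon_0$, induction gives $\delta_n\le e^{-an/2}\delta_0$, so the iteration continues forever. The product $\prod_n(1+C\delta_n^\alpha)$ is then bounded, and the same recursion yields

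$$\delta_n\lesssim\varepsilon e^{-an}.\tag{17}$$

**The global solution.** Start from $(t_0,r_0,b_0,\Lambda_0)=(0,1,0,I)$. With $(r,b,\Lambda)$ given by Lemma 5 for $f_n$, set

$$t_{n+1}=t_n+r_n,\qquad r_{n+1}=r_nr,\qquad b_{n+1}=b_n+r_nb,\qquad\Lambda_{n+1}=\Lambda\Lambda_n.$$

By (17), the last three sequences converge, and

$$|r_n-r_\infty|+|b_n-b_\infty|+|\Lambda_n-\Lambda_\infty|\lesssim\varepsilon e^{-an}.\tag{18}$$

Let $\mathrm{id}+U_n$ be the solution of Proposition 4 with datum $f_n$, and define

$$X(t_n+r_ns)=b_n+r_n\big(\mathrm{id}+U_n(s)\big)\circ\phi_{\Lambda_n},\qquad0\le s\le1.$$

Each piece solves (1) by (16), and consecutive pieces match by Lemma 5. The first piece is the solution of part (i), and $t_1=1$.

For $n\ge1$, Proposition 4 and Lemma 5 give $\sup_s\|U_n(s)\|_{1+\alpha}\lesssim\|f_n\|_{1+\alpha}\lesssim\delta_{n-1}$. With (17) and (18), this shows

$$\|X(t)-b_\infty-r_\infty\phi_{\Lambda_\infty}\|_{1+\alpha}\lesssim\varepsilon e^{-an},\qquad t_n\le t\le t_{n+1}.$$

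By (18), $t_n=nr_\infty+O(\varepsilon)$. So $X$ is a global solution, and $e^{-an}\lesssim e^{-at/r_\infty}$ on $[t_n,t_{n+1}]$. This proves the decay estimate. It also shows that $\|X(t)-\mathrm{id}\|_{\rm Lip}\lesssim\varepsilon$ for all $t$.

**Uniqueness.** Let $X'$ be another extension, and suppose that $[0,t_*]$, with $1\le t_*<\infty$, is the largest interval on which $X'=X$. Near $t_*$, both solutions are continuous in $C^1$ and bounded in $C^{1,\alpha}$. By (4), both $X(t_*+\cdot)-\mathrm{id}$ and $X'(t_*+\cdot)-\mathrm{id}$ have $Z_T$ norm at most $C\varepsilon+o(1)$ as $T\to0$. This is less than $\eta$ for small $T$. By Proposition 4 they agree beyond $t_*$, a contradiction.

**Volume.** The enclosed volume is $\mathrm{Vol}(X)=\frac13\int X\cdot\nu(X)$. Stokes' theorem on $\mathbb S\times[0,1]$ gives

$$\mathrm{Vol}(X')-\mathrm{Vol}(X)=\int_0^1\!\!\int_{\mathbb S}(X'-X)\cdot\nu\big(X+\theta(X'-X)\big)\,dy\,d\theta$$

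for smooth maps, and hence for Lipschitz maps by mollification. So $\mathrm{Vol}(X(t))$ is continuous at $t=0$, and for $t>0$ its derivative is $\int\nu(X)\cdot S_X\Delta X$.

For polynomials $f$, the symmetry of $K_X$ and (6) give

$$\int\nu(X)\cdot S_X\Delta f=\int\Delta f\cdot S_X\nu(X)=0.$$

By approximation, the left side also vanishes for $f=X$. Thus the volume is constant. Letting $t\to\infty$ shows that it equals $\frac{4\pi}3r_\infty^3$. The theorem is proved. ∎

## Appendix. Competitors that are only $C^1$

The statement in [1] speaks of a unique extension in $C((0,\infty);C^1)$, and uniqueness is argued there for the smoothed solutions. We show that it also holds with no Hölder assumption on the competitor.

For such maps the integral (2) need not converge absolutely. To give the equation a meaning we use the $L^2$ theory of singular integrals on Lipschitz graphs [10, 11, 12], in the following form.

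> Let $w:\mathbb S\to\mathbb R^3$ satisfy $\|w\|_{\rm Lip}\le1$. Let $\kappa$ be smooth, odd and homogeneous of degree $-2$ on $\mathbb R^6\setminus\{0\}$. Then the operators with kernels $\kappa(x-y,w(x)-w(y))\mathbf 1_{|x-y|>\delta}$ are bounded on $L^2(\mathbb S)$. The bound depends only on finitely many derivatives of $\kappa$ on the unit sphere.

Let $Y\in C^1$ with $\|Y\|_{\rm Lip}\le m\le1/4$, and put $X=\mathrm{id}+Y$ and $w=Y/m$. Then

$$K_X-K_{\rm id}=mH\big(x-y,w(x)-w(y)\big),\qquad H(z,v)=\int_0^1v\cdot\nabla G(z+\theta mv)\,d\theta.$$

Only the cone $|v|\le2|z|$ matters. Cut $H$ off so that it vanishes for $|v|\ge3|z|$ and remains smooth, even and homogeneous of degree $-1$. The quoted theorem then applies to $\kappa=\nabla H$, uniformly in $m$.

For smooth $f$, integrate $(K_X-K_{\rm id})\Delta f$ by parts over $\{|x-y|>\delta\}$. The boundary term is $O(m|\nabla f(x)|)+o(1)$ as $\delta\to0$. Fatou's lemma gives $\|(S_X-S)\Delta f\|_{L^2}\lesssim m\|f\|_{H^1}$. Schur's test handles $(S_X-S)Jf$, so

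$$\|(S_X-S)Lf\|_{L^2}\lesssim m\|f\|_{H^1}.\tag{19}$$

By the table, $S\Delta$ is bounded from $H^1$ to $L^2$. So $S_X\Delta$ extends by continuity to $H^1$, consistently with (2). This defines (1) for $Y\in C^1$, and (8) remains valid.

Now let $Y\in C([0,T];C^1)$ solve (8), with $T\le1$ and $\sup_t\|Y(t)\|_{\rm Lip}\le m$ small. Consider the linear problem

$$\partial_tU=AU+(S_X-S)LU+2S_X\nu(Y),\qquad U(0)=Y(0).$$

Lemma 2 requires only $Y\in C^1$. Hence (11) and a Neumann series give a solution with $\|U\|_{Z_T}\lesssim m$.

The difference $W=U-Y$ lies in $L^2(0,T;H^1)$, vanishes at $t=0$, and satisfies $\partial_tW=AW+(S_X-S)LW$. Expand it in the orthogonal eigenbasis of Section 4. Since $\int_0^1e^{-t\lambda_\sigma(\ell)}dt\lesssim(1+\ell)^{-1}$, Young's inequality in time and (19) give

$$\|W\|_{L^2H^1}\lesssim\|(S_X-S)LW\|_{L^2L^2}\lesssim m\|W\|_{L^2H^1}.$$

So $W=0$, and $\|Y\|_{Z_T}\lesssim m$.

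In the uniqueness proof of Section 6, a competitor in $C((0,\infty);C^1)$ has $m\lesssim\varepsilon$ on a short interval starting at $t_*$. It therefore lies in the $\eta$-ball of $Z_T$ there, and that proof applies.
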